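\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\cC}{\mathcal{C}}
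\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The covering exponent for almost all radii]{The covering exponent of $S^3$ is at most $3/2$ for almost all radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove unconditionally that, for all $N$ outside a power-saving exceptional set, the integer points on the three-sphere of radius $\sqrt N$ equidistribute in every cap of angular radius at least $N^{-2/9+\delta}$. The covering exponent of $S^3$ is therefore at most $3/2$ for almost all radii.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $F(\bx)=x_1^2+x_2^2+x_3^2+x_4^2$ and let $S^3\subset\RR^4$ be the unit sphere. Each $N\in\NN$ determines a finite subset
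$$
\cE(N)=\{\bx/\sqrt N:\bx\in\ZZ^4,\ F(\bx)=N\}
$$
of $S^3$. Motivated by the design of quantum gates, Sarnak \cite{sarnak} asked how large a cap can avoid this set.

For $\bxi\in S^3$ and $\ve>0$, write $B_\ve(\bxi)=\{\bp\in S^3:\|\bp-\bxi\|<\ve\}$, and let $\mu$ be the rotation invariant probability measure on $S^3$. Let $\lambda(N)$ be the largest measure of a cap that is disjoint from $\cE(N)$, and put
$$
K(N)=\frac{\log r_4(N)}{\log(1/\lambda(N))},
$$
where $r_4(N)=\#\cE(N)$. Jacobi's formula reads
\begin{equation}\label{eq:jacobi}
r_4(N)=8\sum_{d\mid N,\ 4\nmid d}d .
\end{equation}
If $8\mid N$ then $\cE(N)=\cE(N/4)$, and if $8\nmid N$ then $N\ll r_4(N)\ll N\log 2N$. Sarnak's \emph{covering exponent} $K(S^3)$ is the upper limit of $K(N)$ as $N\to\infty$ with $8\nmid N$.

The first coordinates of the points of $\cE(N)$ lie in $N^{-1/2}\ZZ$, and this leaves an empty cap of radius $\gg N^{-1/4}$ near $(1,0,0,0)$. Hence $K(N)\geq\frac43-o(1)$ for every $N$ with $8\nmid N$, and Sarnak conjectured that $K(S^3)=\frac43$. He used the Ramanujan bound to prove $K(S^3)\leq2$, which corresponds to caps of radius $N^{-1/6+\delta}$. Sardari \cite{S} obtained the same bound from the circle method, along with the optimal exponent for all spheres of higher dimension. Building on this, Browning, Kumaraswamy and Steiner \cite{BKS} showed that $K(S^3)=\frac43$ follows from a \emph{twisted Linnik conjecture}. This predicts that
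\begin{equation}\label{eq:linnik}
\sum_{q\leq P}\frac{S(m,n;q)}{q}\,e\left(\frac{2\alpha\sqrt{mn}}{q}\right)\ll_\delta(mnP)^\delta
\end{equation}
for $m,n\in\NN$ and bounded $\alpha\in\RR$, and likewise with $q$ in a fixed residue class. Here $S(m,n;q)$ is the Kloosterman sum. The estimates of Steiner \cite{steiner} towards \eqref{eq:linnik} do not reach the range that is needed, and $2$ remains the best published unconditional bound. (See Burrin and Gr\"obner \cite{BG} for a recent account.) The problem is easier if a small proportion of the caps may be discarded, and the optimal exponent $1$ is then known \cite{sarnak,S2}. For $S^2$, Lutsko \cite{lutsko} has studied the associated variance on average over $N$.

We keep every cap, and discard a sparse set of radii instead. This allows us to go three quarters of the way from $2$ to $\frac43$ without any hypothesis.

\begin{theorem}\label{t:main}
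Let $\frac32<\kappa<2$ and $\delta>0$. Then
$$
\#\{N\leq X:K(N)>\kappa\}\ll_{\kappa,\delta}X^{\frac3\kappa-1+\delta}+X^{\frac4{3\kappa}+\delta}.
$$
In particular, $K(N)\leq\frac32+o(1)$ as $N\to\infty$ through a set of integers of density one, and also through a set of primes of relative density one.
\end{theorem}

In the same range we can count the points in each cap.

\begin{theorem}\label{t:caps}
Let $0<\delta\leq\frac1{25}$. For all but $O_\delta(X^{1-\delta/4})$ integers $N\leq X$, we have
$$
\#\big(\cE(N)\cap B_\ve(\bxi)\big)=r_4(N)\,\mu(B_\ve(\bxi))\big(1+O_\delta(N^{-\delta/4})\big)
$$
simultaneously for all $\bxi\in S^3$ and all $\ve\in[N^{-2/9+\delta},1]$.
\end{theorem}

Our starting point is the reduction in \cite{S,BKS}, which we derive afresh in a form suited to averaging. Consider a cap with centre $\bxi$ and radius $1/L$, and put $Q=\sqrt N/L$. Roughly speaking, the cap contains the expected number of points provided that
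\begin{equation}\label{eq:model}
\sum_{\bc}|b(N,F(\bc))|=o(Q),\qquad
b(N,n)=\sum_{q\asymp Q}\frac{S(N,n;q)}{q}\,e\left(\frac{2\sqrt{Nn}}{q}\right).
\end{equation}
Here $\bc$ runs over the non-zero integer vectors in a tube of length $L$ and bounded width around the line $\RR\bxi$. Weil's bound gives \eqref{eq:model} for $Q>L^{2+\delta}$, and \eqref{eq:linnik} gives it for $Q>L^{1+\delta}$. To gain from an average over $N$ we must overcome three obstacles.

The first is that the worst centre $\bxi$ moves with $N$, and there are about $L^3$ caps to consider. However, $\bxi$ enters \eqref{eq:model} only through the set of norms $F(\bc)$. This is a set of about $L$ integers of size $O(L^2)$, each occurring essentially once. By H\"older's inequality, the sum in \eqref{eq:model} is at most about
$$
L^{3/4}\Big(\sum_{n\ll L^2}|b(N,n)|^4\Big)^{1/4},
$$
and $\bxi$ has disappeared. If $b(N,n)$ is bounded in fourth mean, then we win for $Q>L^{5/4+\delta}$, which is the exponent $\frac32$.

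The second obstacle is that the fourth power involves moduli of size $Q^4$, and this exceeds $N$. Selberg's identity allows us to merge $N$ and $n$ into one variable of length $NL^2$, which is long enough for a large sieve argument even in the presence of the twist. We show in Proposition \ref{p:fourth} that \eqref{eq:linnik} holds in fourth mean over $m\leq H_1$ and $n\leq H_2$, as long as $P\leq(H_1H_2)^{3/14}$. Neither Weil's bound nor the theory of automorphic forms is used.

The third obstacle is that the twist coming from the circle method also depends on $\bxi$. We work with Gaussian weights throughout. The oscillatory integrals are then explicit, and this dependence can be removed without an asymptotic expansion.

\begin{remark}
We fall short of Sarnak's conjecture in two respects. The exponent is $\frac32$ rather than $\frac43$, and there is an exceptional set, so that we obtain no new bound for $K(S^3)$ itself. In particular we say nothing about the powers of a fixed prime, which are the radii relevant to golden gates. The obstacle to lowering the exponent is described in Remark \ref{r:higher}.
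\end{remark}

\section{Preliminaries}

\subsection{Overview}
Let $X$ be large, and fix $L$ such that
\begin{equation}\label{eq:L}
X^{1/6}\leq L\leq X^{1/4}.
\end{equation}
We count points with the weight $k(\bu)=\exp(-2\pi L^2\|\bu\|^2)$, setting
$$
\Sigma(N,\bxi)=\sum_{\bp\in\cE(N)}k(\bp-\bxi).
$$
The integral $\omega=\int_{S^3}k(\bp-\bxi)\dd\mu(\bxi)$ is the same for all $\bp\in S^3$, and $\omega\asymp L^{-3}$. Thus $\Sigma(N,\bxi)$ has mean value $\omega r_4(N)$, and we define
$$
\Delta(N)=\sup_{\bxi\in S^3}|\Sigma(N,\bxi)-\omega r_4(N)|.
$$
Both of our theorems follow from the next estimate.

\begin{theorem}\label{t:moment}
For any $\delta>0$, and uniformly for $L$ as in \eqref{eq:L}, we have
$$
\sum_{X<N\leq2X}\Delta(N)^4\ll_\delta X^\delta\left(\frac{X^3}{L^3}+\frac{X^4}{L^8}\right).
$$
\end{theorem}

We make the deduction in \S\ref{s:deduce} and set up the circle method in \S\ref{s:circle}. The exponential sums are treated in \S\ref{s:sums} and the integrals in \S\ref{s:integrals}. The proof of Theorem \ref{t:moment} is finished in \S\ref{s:final}.

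\subsection{Notation}
For complex $z$ we write $e(z)=\exp(2\pi iz)$ and $e_q(z)=e(z/q)$. A starred sum runs over reduced residue classes, and a bar denotes the inverse to the relevant modulus. Thus
$$
S(m,n;q)=\sumstar_{a\bmod q}e_q(ma+n\bar a).
$$
We write $q\sim P$ for $P<q\leq2P$. The notation $A\lesssim B$ means that $A\ll_\delta X^\delta B$ for every $\delta>0$. Implied constants never depend on $N$, $L$ or $\bxi$. Finally, for $N\sim X$, we put
$$
\cL=\log X,\qquad R=\sqrt N,\qquad Q=R/L,\qquad Q_0=\sqrt X/L,
$$
so that $Q_0<Q\leq\sqrt2Q_0$.

\subsection{From Gaussian weights to caps}\label{s:deduce}
Here we assume Theorem \ref{t:moment}. We shall use the facts that $\mu(B_\ve(\bxi))\asymp\ve^3$ for $0<\ve\leq2$, and that its derivative in $\ve$ is $O(\ve^2)$.

\begin{proof}[Proof of Theorem \ref{t:main}]
Since $K(N)=K(N/4)$ when $8\mid N$, it is enough to count those $N\sim X$ with $8\nmid N$ and $K(N)>\kappa$. For such $N$ we have $\lambda(N)>r_4(N)^{-1/\kappa}$, so there is an empty cap $B_\ve(\bxi)$ with $\ve\gg(X\cL)^{-1/(3\kappa)}$. Take $L=X^{1/(3\kappa)}\cL^2$. If $X$ is large then \eqref{eq:L} holds and $L\ve\geq\cL$. Hence $\Sigma(N,\bxi)\leq r_4(N)\exp(-\cL^2)$, and so $\Delta(N)\gg X/L^3$. By Theorem \ref{t:moment}, the number of these $N$ is
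$$
\lesssim\frac{L^{12}}{X^4}\left(\frac{X^3}{L^3}+\frac{X^4}{L^8}\right)=\frac{L^9}{X}+L^4,
$$
which is the stated bound. It is $o(X/\log X)$ for each $\kappa>\frac32$, if $\delta$ is small enough. The last assertion follows on letting $\kappa$ tend to $\frac32$ sufficiently slowly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:caps}]
We may again suppose that $N\sim X$. Let $\eta=\delta/4$ and $L=X^{2/9-\delta/2}$, so that $X^{1/5}\leq L\leq X^{1/4}$. If $r_4(N)<X^{1-\eta}$, then \eqref{eq:jacobi} shows that $N$ is divisible by a power of $2$ exceeding $X^\eta$. We discard these $O(X^{1-\eta})$ integers. We also discard those with $\Delta(N)>X^{1-2\eta}L^{-3}$, whose number is $\lesssim L^9X^{-1+8\eta}=X^{1-10\eta}$ by Theorem \ref{t:moment}. Each remaining $N$ satisfies
\begin{equation}\label{eq:good}
\Sigma(N,\bxi')=\omega r_4(N)(1+O(X^{-\eta}))\qquad(\bxi'\in S^3).
\end{equation}
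Put $h=\cL/L$, so that $h/\ve\ll X^{-\eta}$. For any $\bp\in S^3$, the quantity $\omega\mathbf 1_{B_\ve(\bxi)}(\bp)$ lies between
$$
\int_{B_{\ve-h}(\bxi)}k(\bp-\bxi')\dd\mu(\bxi')-e^{-\cL^2}
\quad\text{and}\quad
\int_{B_{\ve+h}(\bxi)}k(\bp-\bxi')\dd\mu(\bxi')+e^{-\cL^2}.
$$
We sum over $\bp\in\cE(N)$ and apply \eqref{eq:good}. Since $\mu(B_{\ve\pm h}(\bxi))=\mu(B_\ve(\bxi))(1+O(h/\ve))$, the theorem follows.
\end{proof}

\subsection{The circle method}\label{s:circle}
We use a smooth form of Kloosterman's dissection of the circle. It is a Gaussian relative of the $\delta$-symbol of Duke, Friedlander and Iwaniec \cite{DFI} and Heath-Brown \cite{HB}. It amounts to writing $1$ as an incomplete Eisenstein series, an idea for which one may compare Nelson \cite{nelson}. Let
$$
f(t)=(2\pi t^2-1)e^{-\pi t^2},\qquad\phi(t)=2\sum_{j\geq1}f(jt)\quad(t>0).
$$

\begin{lemma}\label{l:partition}
We have $|\phi(t)|+|t\phi'(t)|\ll e^{-t^2}$ for $t>0$. Moreover, for any $\alpha\in\RR$,
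$$
\sum_{q\geq1}\sum_{\substack{a\in\ZZ\\(a,q)=1}}\phi\left(\sqrt{q^2/Q^2+Q^2(q\alpha-a)^2}\right)=1-\phi(Q).
$$
\end{lemma}

\begin{proof}
For $t\geq1$ the bound is clear from the definition. For $t\leq1$ it follows from the identity
$$
\phi(t)=1-2\pi t^{-3}\sum_{j\in\ZZ}j^2e^{-\pi j^2/t^2},
$$
which is Poisson summation, the Fourier transform of $f$ on $\RR$ being $-2\pi y^2e^{-\pi y^2}$.

On $\RR^2$, the function $f(\|\bv\|)$ is the negative of its own Fourier transform. The lattice of points $(q/Q,Q(q\alpha-a))$, with $q,a\in\ZZ$, has covolume $1$, and so its dual is a rotation of it. By Poisson summation, the sum of $f(\|\bv\|)$ over this lattice vanishes. The sum over the non-zero points is therefore $-f(0)=1$. The identity follows on collecting the non-zero multiples of each primitive vector.
\end{proof}

For $q\in\NN$ and $\bc\in\ZZ^4$, define
$$
S_q(\bc)=\sumstar_{a\bmod q}\ \sum_{\bb\bmod q}e_q\big(a(F(\bb)-N)+\bb\cdot\bc\big).
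$$
Given $s\in\RR$, we put
$$
\rho=\frac qQ,\qquad\sigma=\frac s{2L},\qquad\zeta=\sigma+i\rho,
$$
and
\begin{equation}\label{eq:Phi}
\Phi_q(\bc,s)=\frac{\phi(|\zeta|)}{\rho\zeta^2}\,
e\left(-\frac{R\,\bc\cdot\bxi}{q}-\frac{\|\bc-s\bxi\|^2}{4\rho\zeta}\right).
\end{equation}
The exponential in \eqref{eq:Phi} has modulus $\exp(-\pi\|\bc-s\bxi\|^2/(2|\zeta|^2))$. Hence
\begin{equation}\label{eq:Phibound}
\Phi_q(\bc,s)\ll\rho^{-3}\exp\left(-|\zeta|^2-\frac{\pi\|\bc-s\bxi\|^2}{2|\zeta|^2}\right),
\end{equation}
which ensures absolute convergence in the following formula.

\begin{lemma}\label{l:formula}
We have
$$
(1-\phi(Q))\Sigma(N,\bxi)=-\frac1{8L}\sum_{\bc\in\ZZ^4}\sum_{q\geq1}\frac{S_q(\bc)}{q^2}\int_\RR\Phi_q(\bc,s)\dd s.
$$
\end{lemma}

\begin{proof}
We have $\Sigma(N,\bxi)=\int_0^1\Theta(\alpha)\dd\alpha$, where
$$
\Theta(\alpha)=\sum_{\bx\in\ZZ^4}e\big(\alpha(F(\bx)-N)\big)\exp\big(-2\pi\|\bx-R\bxi\|^2/Q^2\big).
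$$
Inserting Lemma \ref{l:partition} and unfolding the sum over $a$ gives
$$
(1-\phi(Q))\Sigma(N,\bxi)=\sum_{q\geq1}\int_\RR\phi\big(|qQ\beta+i\rho|\big)\sumstar_{a\bmod q}\Theta(a/q+\beta)\dd\beta.
$$
We split $\bx$ into classes modulo $q$ and apply Poisson summation. The sum over $a$ becomes $q^{-4}\sum_\bc S_q(\bc)\hat g(\bc/q)$, where
$$
g(R\bxi+\bu)=e\big(z\|\bu\|^2+2\beta R\,\bxi\cdot\bu\big),\qquad z=\beta+iQ^{-2}.
$$
The Fourier transform of this Gaussian is
$$
\hat g(\bv)=-\frac1{4z^2}\,e\left(-R\,\bv\cdot\bxi-\frac{\|\bv-2\beta R\bxi\|^2}{4z}\right).
$$
Now substitute $s=2qR\beta$. Then $qQ\beta=\sigma$, $z=\zeta/(qQ)$ and $q^2z=\rho\zeta$, while
$$
\frac{\mathrm d\beta}{4q^4z^2}=\frac{\mathrm ds}{8Lq^2\rho\zeta^2}.
$$
This gives the lemma.
\end{proof}

\section{Gauss sums and moments of Kloosterman sums}\label{s:sums}

\subsection{Evaluation of $S_q(\bc)$}
The following calculation is that of \cite[\S3]{BKS}, except that we do not assume $4\mid N$.

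\begin{lemma}\label{l:gauss}
Let $n=F(\bc)$. Then
$$
\frac{S_q(\bc)}{q^2}=
\begin{cases}
S(N,\overline4n;q)&\text{if $q$ is odd,}\\
4(-1)^NS(N,\overline{16}n;v)&\text{if $q=2v$ with $v$ odd, and all $c_i$ are odd,}\\
-4S(N,n/4;q)&\text{if $4\mid q$ and all $c_i$ are even,}\\
0&\text{otherwise.}
\end{cases}
$$
In particular $|S_q(\bc)|\leq4q^3$.
\end{lemma}

\begin{proof}
Let $\cG(a,t;q)=\sum_{b\bmod q}e_q(ab^2+tb)$, so that
$$
S_q(\bc)=\sumstar_{a\bmod q}e_q(-aN)\prod_{i=1}^4\cG(a,c_i;q).
$$
By Gauss's evaluation, $\cG(a,0;q)^4$ equals $q^2$ if $q$ is odd and $-4q^2$ if $4\mid q$.

For odd $q$ we have $\cG(a,t;q)=e_q(-\overline{4a}t^2)\cG(a,0;q)$, and we replace $a$ by $-a$.

For $q=2v$ with $v$ odd, the Chinese remainder theorem gives
$$
\cG(a,t;q)=(1-(-1)^t)\,\cG(2a,t;v),\qquad e_q(-aN)=(-1)^Ne_v(-\overline2aN),
$$
and we replace $a$ by $-2a$ modulo $v$.

For $4\mid q$, the shift $b\mapsto b+q/2$ shows that $\cG(a,t;q)=0$ for odd $t$. For even $t$ we have $\cG(a,t;q)=e_q(-\bar a(t/2)^2)\cG(a,0;q)$, and we again replace $a$ by $-a$.
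\end{proof}

\subsection{A large sieve inequality with a twist}
The next result does not require any special property of the coefficients.

\begin{lemma}\label{l:sieve}
Let $H\geq1$, $P\geq\frac12$ and $\tau\in[-4,4]$. For complex numbers $\gamma(a,q)$ of modulus at most $1$, put
$$
U(M)=\sum_{q\sim P}\ \sumstar_{a\bmod q}\gamma(a,q)\,e_q\big(aM+\tau\sqrt M\big).
$$
Then, for any $\delta>0$,
$$
\sum_{1\leq M\leq H}|U(M)|^4\ll_\delta(HP)^\delta\big(HP^4+P^8+P^{15/2}H^{1/4}\big).
$$
\end{lemma}

\begin{proof}
Fix a smooth function $W\geq0$ that is supported in $[\frac14,2]$ and equals $1$ on $[\frac12,1]$. By a dyadic decomposition, it suffices to bound $\sum_MW(M/H)|U(M)|^4$. Put
$$
Z=1+\sqrt H/P,\qquad G(A)=(1+|A|)^{-1/2}(1+|A|/Z)^{-2}.
$$
We claim that
\begin{equation}\label{eq:vdc}
\int_\RR W(t)e(At+B\sqrt t)\dd t\ll G(A)
\end{equation}
for $A,B\in\RR$ with $|B|\leq4Z$. This is trivial if $|A|\leq1$, so let $|A|>1$. If $|B|\leq|A|/2$, the derivative of the phase has modulus at least $|A|/2$, and three integrations by parts give the bound $O(|A|^{-3})$. If $|B|>|A|/2$, then $|A|\leq8Z$, and van der Corput's second derivative test gives $O(|B|^{-1/2})=O(|A|^{-1/2})$. This proves \eqref{eq:vdc}.

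For $\theta\in\QQ/\ZZ$, let $\nu(\theta)$ be the number of representations $\theta=a_1/q_1+a_2/q_2$ by reduced fractions modulo $1$ with $q_1,q_2\sim P$. We expand $U(M)^2\overline{U(M)^2}$. Each term is a coefficient of modulus at most $1$ times $e((\theta-\theta')M+\eta\sqrt M)$, where
$$
\eta=\tau\left(\frac1{q_1}+\frac1{q_2}-\frac1{q_3}-\frac1{q_4}\right),\qquad|\eta|\sqrt H\leq4Z.
$$
Poisson summation in $M$ and \eqref{eq:vdc} therefore give
$$
\sum_MW(M/H)|U(M)|^4\ll H\sum_{\theta,\theta'}\nu(\theta)\nu(\theta')\sum_{l\in\ZZ}G\big(H(\theta-\theta'-l)\big).
$$
The elements in the support of $\nu$ have denominator at most $4P^2$, so they are spaced by at least $(2P)^{-4}$. The function $G$ decreases with $|A|$, and its integral is $O(Z^{1/2})$. For fixed $\theta$, the sum of $G(H(\theta-\theta'-l))$ over $l$ and over $\theta'$ in this support is thus $O(1+P^4Z^{1/2}/H)$. Using $2\nu(\theta)\nu(\theta')\leq\nu(\theta)^2+\nu(\theta')^2$, we obtain
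\begin{equation}\label{eq:schur}
\sum_MW(M/H)|U(M)|^4\ll(H+P^4Z^{1/2})\sum_\theta\nu(\theta)^2 .
\end{equation}

The last sum is the additive energy of a set of Farey fractions. Bounds for it are well known (see Bourgain \cite{bourgain}, and Bloom and Maynard \cite{BM} for much stronger results), and we recall a short proof. The energy is the mean value of the periodic function $m\mapsto(\sum_{q\sim P}S(m,0;q))^4$. The Ramanujan sum satisfies $|S(m,0;q)|\leq\sum_{d\mid(m,q)}d$, whence
$$
\sum_{q\sim P}|S(m,0;q)|\leq2P\,\#\{d\leq2P:d\mid m\}.
$$
It follows from the divisor bound that
$$
\sum_\theta\nu(\theta)^2\leq16P^4\sum_{d_1,\dots,d_4\leq2P}\frac1{[d_1,\dots,d_4]}\ll_\delta P^{4+\delta}.
$$
We insert this into \eqref{eq:schur} and note that $P^8Z^{1/2}\leq P^8+P^{15/2}H^{1/4}$.
\end{proof}

\subsection{The twisted Linnik conjecture in fourth mean}
We shall need Selberg's identity
\begin{equation}\label{eq:selberg}
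S(m,n;q)=\sum_{d\mid(m,n,q)}d\,S(mn/d^2,1;q/d),
\end{equation}
for which see Kuznetsov \cite{kuz}. For completeness we recall an elementary proof. Detect the condition $xy\equiv1\bmod q$ by additive characters and sum over $x$, to get
$$
S(m,n;q)=\sum_{\substack{y,z\bmod q\\yz\equiv m\bmod q}}e_q(ny+z).
$$
The terms with $(z,q)=d$ require $d\mid m$, and they determine $y$ modulo $q/d$. Summing over the $d$ lifts of $y$ forces $d\mid n$ and leaves the corresponding term of \eqref{eq:selberg}.

\begin{proposition}\label{p:fourth}
Let $H_1,H_2\geq1$, $H=H_1H_2$, $P\geq\frac12$, $\tau\in[-4,4]$ and $u\in\NN$. Let $\gamma_q$ be complex numbers of modulus at most $1$, with $\gamma_q=0$ unless $(q,u)=1$. Then, for any $\delta>0$,
\begin{multline*}
\sum_{m\leq H_1}\sum_{n\leq H_2}\max_{P<t\leq2P}\Bigg|\sum_{P<q\leq t}\gamma_qS(m,\bar un;q)\,e\left(\frac{\tau\sqrt{mn}}q\right)\Bigg|^4\\
\ll_\delta(HP)^\delta\big(HP^4+P^8+P^{15/2}H^{1/4}\big).
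\end{multline*}
\end{proposition}

\begin{proof}
For $q\sim P$, the indicator function of $q\leq t$ equals
$$
\int_{-1/2}^{1/2}e(yq)\sum_{P<l\leq t}e(-yl)\dd y.
$$
The sum over $l$ is $O(\min\{P,|y|^{-1}\})$ uniformly in $t$, and $e(yq)$ can be absorbed into $\gamma_q$. By Minkowski's inequality we may therefore take $t=2P$, at the cost of a factor $O(\log^44P)$.

We have $S(\bar uM,1;q)=\sum^*_{a\bmod q}e_q(aM+\overline{ua})$. By \eqref{eq:selberg}, the sum over $q$ in the proposition is thus equal to
$$
\sum_{\substack{d\mid(m,n)\\d\leq2P}}d\,U_d(mn/d^2),\qquad
U_d(M)=\sum_{q\sim P/d}\ \sumstar_{a\bmod q}\gamma_{dq}\,e_q(\overline{ua})\,e_q\big(aM+\tau\sqrt M\big).
$$
We apply H\"older's inequality to the sum over $d$. For given $d$, each $M\leq H/d^2$ arises as $mn/d^2$ in $O_\delta(H^\delta)$ ways. Using Lemma \ref{l:sieve} and redefining $\delta$, we find that the moment is
$$
\ll_\delta(HP)^\delta\sum_{d\geq1}d^4\left(\frac{HP^4}{d^6}+\frac{P^8}{d^8}+\frac{P^{15/2}H^{1/4}}{d^8}\right).
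$$
The sum over $d$ converges, and the proposition follows.
\end{proof}

The first term in Proposition \ref{p:fourth} dominates when $P\leq H^{3/14}$. Taking $u=1$ and $\gamma_q=P/q$, and summing over dyadic ranges, we obtain the averaged form of \eqref{eq:linnik} mentioned in the introduction.

From now on $P$ belongs to $\{\frac12,1,2,4,\dots\}$. For $n\in\NN$ and $\tau\in\RR$, define
$$
T_P(N,n;\tau)=\max_{\substack{\bc\in\ZZ^4\\F(\bc)=n}}\ \max_{P<t\leq2P}\Bigg|\sum_{P<q\leq t}\frac{S_q(\bc)}{q^2}\,e\left(\frac{\tau\sqrt{Nn}}q\right)\Bigg|.
$$

\begin{lemma}\label{l:T}
Let $|\tau|\leq2$, $P\leq X$ and $1\leq D\leq X$. Then
$$
\sum_{N\sim X}\sum_{n\leq D^2}T_P(N,n;\tau)^4\lesssim\cM_P(D),
$$
where $\cM_P(D)=XD^2P^4+P^8+P^{15/2}X^{1/4}D^{1/2}$.
\end{lemma}

\begin{proof}
We separate the three non-zero cases of Lemma \ref{l:gauss}, dropping the parity conditions on $\bc$ by positivity. In each case we apply Proposition \ref{p:fourth}, with $\gamma$ the indicator function of the relevant moduli. For odd $q$ we take $u=4$. For $q=2v$, which requires $P\geq1$, we take $u=16$ and replace $(P,\tau)$ by $(P/2,\tau/2)$. For $4\mid q$ we take $u=1$ and replace $(n,\tau)$ by $(n/4,2\tau)$.
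\end{proof}

\section{Oscillatory integrals}\label{s:integrals}

Let $E(N,\bxi)$ be the contribution of the vectors $\bc\neq\bz$ to the right-hand side of Lemma \ref{l:formula}. In this section we express $E(N,\bxi)$ in terms of the sums $T_P$.

\subsection{Truncation}
Consider the range $q\sim P$, and put $\rho_0=P/Q_0$, so that $\rho_0/\sqrt2\leq\rho\leq2\rho_0$. We partition the $s$-line into sets indexed by $\Lambda\in\{\rho_0,2\rho_0,4\rho_0,\dots\}$, namely
$$
I_\Lambda=\begin{cases}
\{s:|s|\leq2L\Lambda\}&\text{if $\Lambda=\rho_0$,}\\
\{s:L\Lambda<|s|\leq2L\Lambda\}&\text{if $\Lambda>\rho_0$.}
\end{cases}
$$
For $s\in I_\Lambda$ we have
\begin{equation}\label{eq:zeta}
\Lambda/2\leq|\zeta|\leq3\Lambda.
\end{equation}
Put $\cS(\bc)=\{s\in I_\Lambda:\|\bc-s\bxi\|\leq\Lambda\cL\}$ and
$$
E_{P,\Lambda}(N,\bxi)=\frac1L\sum_{\bc\neq\bz}\int_{\cS(\bc)}\Bigg|\sum_{q\sim P}\frac{S_q(\bc)}{q^2}\Phi_q(\bc,s)\Bigg|\dd s.
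$$

\begin{lemma}\label{l:truncate}
We have
$$
E(N,\bxi)\ll1+\sum_{\substack{P,\Lambda\\\Lambda\leq\cL}}E_{P,\Lambda}(N,\bxi).
$$
The sum has $O(\cL^2)$ terms.
\end{lemma}

\begin{proof}
If $\Lambda>\cL$ or $\|\bc-s\bxi\|>\Lambda\cL$, then \eqref{eq:zeta} shows that the argument of the exponential in \eqref{eq:Phibound} is at most $-\cL^2/6$. We keep half of this argument to secure convergence, and recall that $|S_q(\bc)|\leq4q^3$. The omitted terms then contribute
$$
\ll\frac{e^{-\cL^2/12}}L\sum_{q\geq1}\frac q{\rho^3}\int_\RR(1+|\zeta|)^4e^{-|\zeta|^2/2}\dd s\ll e^{-\cL^2/12}Q^3\ll1.
$$
The last assertion holds because $1/(2Q_0)\leq\rho_0\leq\Lambda\leq\cL$.
\end{proof}

\subsection{Extracting the twist}
When $\Lambda>\rho_0$, the following lemma produces a twist that depends only on $s/\|\bc\|$. When $\Lambda=\rho_0$, the twist still depends on $\bxi$, but only to a limited precision.

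\begin{lemma}\label{l:twist}
Let $\Lambda\leq\cL$, $\bc\neq\bz$ and $s\in\cS(\bc)$. Let $\tau\in\RR$ satisfy
\begin{align}
\tau&=-\frac12\left(\frac s{\|\bc\|}+\frac{\|\bc\|}s\right)&&\text{if $\Lambda>\rho_0$,}\label{eq:tau1}\\
\left|\tau+\frac{\bc\cdot\bxi}{\|\bc\|}\right|&\leq\frac P{\|\bc\|\sqrt X}&&\text{if $\Lambda=\rho_0$.}\label{eq:tau2}
\end{align}
Then
$$
\sum_{q\sim P}\frac{S_q(\bc)}{q^2}\Phi_q(\bc,s)\ll\frac{\cL^2}{\rho_0\Lambda^2}\,T_P(N,F(\bc);\tau).
$$
\end{lemma}

\begin{proof}
Treat $q\in[P,2P]$ as a real variable, and write
$$
\Phi_q(\bc,s)=\frac{\phi(|\zeta|)}{\rho\zeta^2}\,e\left(\frac{\tau R\|\bc\|}q\right)e(\psi(q)).
$$
By Lemma \ref{l:partition} and \eqref{eq:zeta}, the first factor is $O(\rho_0^{-1}\Lambda^{-2})$, and this remains true after applying $q\,\partial/\partial q=\rho\,\partial/\partial\rho$. Also $|e(\psi(q))|\leq1$. The lemma will therefore follow by partial summation, once we show that $q\psi'(q)\ll\cL^2$. Put $\ell=\|\bc-s\bxi\|^2$, so that $\ell\leq\Lambda^2\cL^2$.

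Suppose first that $\Lambda>\rho_0$, so that $|\sigma|\asymp\Lambda$. We have
$$
\frac1{\rho\zeta}=\frac1{\rho\sigma}-\frac i{\sigma\zeta},\qquad\frac1{4\rho\sigma}=\frac R{2qs}.
$$
Since $\ell=F(\bc)-2s\,\bc\cdot\bxi+s^2$, the terms involving $\bc\cdot\bxi$ cancel in
$$
\frac{R\,\bc\cdot\bxi}q+\frac\ell{4\rho\sigma}=\frac{R(F(\bc)+s^2)}{2qs}=-\frac{\tau R\|\bc\|}q.
$$
Comparing with \eqref{eq:Phi}, we may take $\psi(q)=i\ell/(4\sigma\zeta)$. Then $q\psi'(q)\ll\ell\rho/\Lambda^3\ll\cL^2$.

Suppose next that $\Lambda=\rho_0$. We may now take
$$
\psi(q)=-\frac{R(\tau\|\bc\|+\bc\cdot\bxi)}q-\frac\ell{4\rho\zeta}.
$$
The first term is $O(1)$ by \eqref{eq:tau2}. The second is $O(\cL^2)$, because $\rho\asymp|\zeta|\asymp\Lambda$. Both bounds persist on applying $q\,\partial/\partial q$.
\end{proof}

\section{Assembling the estimates}\label{s:final}

We now prove Theorem \ref{t:moment}.

\subsection{The main term}
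There is no need to evaluate the term $\bc=\bz$ in Lemma \ref{l:formula}, since \eqref{eq:Phi} shows that it does not depend on $\bxi$. Subtracting from Lemma \ref{l:formula} its own mean value over $\bxi$, we find that
$$
(1-\phi(Q))\big(\Sigma(N,\bxi)-\omega r_4(N)\big)=E(N,\bxi)-\int_{S^3}E(N,\bxi')\dd\mu(\bxi').
$$
As $X$ is large, we have $|\phi(Q)|\leq\frac12$, and so $\Delta(N)\leq4\sup_{\bxi}|E(N,\bxi)|$. In view of Lemma \ref{l:truncate}, it remains to prove that
\begin{equation}\label{eq:goal}
\Xi:=\sum_{N\sim X}\sup_{\bxi\in S^3}E_{P,\Lambda}(N,\bxi)^4\lesssim\frac{X^3}{L^3}+\frac{X^4}{L^8}
\end{equation}
for each pair $P,\Lambda$ with $\Lambda\leq\cL$.

\subsection{The error term}
Fix such a pair and put $C=L\Lambda$. Since $\rho_0\leq\Lambda\leq\cL$, we have
\begin{equation}\label{eq:PC}
P\leq CQ_0/L,\qquad C\leq L\cL.
\end{equation}
If $\cS(\bc)$ is non-empty, then
\begin{equation}\label{eq:support}
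\|\bc\|\leq2C+\Lambda\cL\leq3C,\qquad\dist(\bc,\RR\bxi)\leq\Lambda\cL\leq\cL^2.
\end{equation}
In particular we may assume that $3C\geq1$. For $D\geq1$, let
$$
\cC_{\bxi}(D)=\{\bc\in\ZZ^4:0<\|\bc\|\leq D,\ \dist(\bc,\RR\bxi)\leq\cL^2\}.
$$
The next lemma is what removes the supremum over $\bxi$.

\begin{lemma}\label{l:tube}
For any $D\geq1$, any $\bxi\in S^3$ and any numbers $\beta_n\geq0$, we have
$$
\sum_{\bc\in\cC_{\bxi}(D)}\beta_{F(\bc)}\lesssim D^{3/4}\Big(\sum_{n\leq D^2}\beta_n^4\Big)^{1/4}.
$$
\end{lemma}

\begin{proof}
The unit cubes centred on the points of $\cC_{\bxi}(D)$ lie in a cylinder of length $O(D)$ and radius $O(\cL^2)$. Hence $\#\cC_{\bxi}(D)\ll D\cL^6$. If $\bc\in\cC_{\bxi}(D)$ has $F(\bc)=n$, then $0\leq\sqrt n-|\bc\cdot\bxi|\leq\cL^2$, so $\bc$ lies within $2\cL^2$ of one of the points $\pm\sqrt n\,\bxi$. Each $n$ therefore occurs $O(\cL^8)$ times. Now apply H\"older's inequality.
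\end{proof}

We shall show in each of two cases that
\begin{equation}\label{eq:both}
\Xi\lesssim\frac{\cM_P(C)}{\rho_0^4C},
\end{equation}
where $\cM_P$ is as in Lemma \ref{l:T}.

\subsubsection*{The case $\Lambda>\rho_0$}
If $s\in\cS(\bc)$, then $|s|>C$ and $\big||s|-\|\bc\|\big|\leq C\cL/L$. Thus $\|\bc\|\geq C/2$, and $w=s/\|\bc\|$ belongs to
$$
\cW=\{w\in\RR:\big||w|-1\big|\leq2\cL/L\}.
$$
This set has measure $O(\cL/L)$, and it is independent of $N$, $\bxi$ and $\bc$. The number in \eqref{eq:tau1} is $\tau(w)=-\frac12(w+w^{-1})$, and $|\tau(w)|\leq2$ on $\cW$. We apply Lemma \ref{l:twist} and change variables from $s$ to $w$, using $\|\bc\|\leq3C$. By \eqref{eq:support} and Lemma \ref{l:tube},
\begin{align*}
E_{P,\Lambda}(N,\bxi)
&\lesssim\frac C{L\rho_0\Lambda^2}\int_\cW\sum_{\bc\in\cC_{\bxi}(3C)}T_P(N,F(\bc);\tau(w))\dd w\\
&\lesssim\frac{C^{7/4}}{L\rho_0\Lambda^2}\int_\cW\Big(\sum_{n\leq9C^2}T_P(N,n;\tau(w))^4\Big)^{1/4}\dd w.
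\end{align*}
The last expression does not involve $\bxi$. Minkowski's inequality and Lemma \ref{l:T} give
$$
\Xi^{1/4}\lesssim\frac{C^{7/4}}{L^2\rho_0\Lambda^2}\,\cM_P(C)^{1/4}=\frac{\cM_P(C)^{1/4}}{\rho_0C^{1/4}},
$$
which is \eqref{eq:both}.

\subsubsection*{The case $\Lambda=\rho_0$}
We divide the vectors $\bc$ into $O(\cL)$ ranges $D/2<\|\bc\|\leq D$, where $D$ is a power of $2$ with $1\leq D\leq6C$. For $\bc$ in such a range with $\cS(\bc)\neq\emptyset$, it follows from \eqref{eq:support} that
$$
0\leq1-\frac{|\bc\cdot\bxi|}{\|\bc\|}\leq\frac{\dist(\bc,\RR\bxi)^2}{\|\bc\|^2}\leq\frac{4\rho_0^2\cL^2}{D^2}.
$$
Put $h=P/(D\sqrt X)$, and let $\cT_D$ consist of the numbers $\pm(1-jh)$, where $j\geq0$ is an integer with $jh\leq\min\{1,4\rho_0^2\cL^2/D^2\}$. Then \eqref{eq:tau2} holds for some $\tau\in\cT_D$. The set $\cT_D\subset[-1,1]$ is independent of $N$ and $\bxi$. Since $P=\rho_0\sqrt X/L$ and $C=L\rho_0$, we have
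$$
\#\cT_D\lesssim1+\frac{\rho_0^2\sqrt X}{DP}=1+\frac CD\ll\frac CD.
$$
Each $\cS(\bc)$ has measure at most $2\rho_0\cL$. Lemmas \ref{l:twist} and \ref{l:tube} therefore give
\begin{align*}
E_{P,\Lambda}(N,\bxi)
&\lesssim\frac1{L\rho_0^2}\sum_D\sum_{\bc\in\cC_{\bxi}(D)}\max_{\tau\in\cT_D}T_P(N,F(\bc);\tau)\\
&\lesssim\frac1{C\rho_0}\sum_DD^{3/4}\Big(\sum_{\tau\in\cT_D}\sum_{n\leq D^2}T_P(N,n;\tau)^4\Big)^{1/4}.
\end{align*}
Once more $\bxi$ is absent from the final expression. By Lemma \ref{l:T},
$$
\Xi\lesssim\frac1{C^4\rho_0^4}\max_{D\leq6C}\left(D^3\cdot\frac CD\cdot\cM_P(D)\right)\ll\frac{\cM_P(C)}{\rho_0^4C}.
$$
Thus \eqref{eq:both} holds in this case too.

\subsubsection*{Conclusion}
Recall that $\rho_0=P/Q_0$ and $X^{1/4}=(Q_0L)^{1/2}$. Combining \eqref{eq:both} with \eqref{eq:PC}, we obtain
\begin{align*}
\Xi&\lesssim Q_0^4\left(XC+\frac{P^4}C+\frac{P^{7/2}X^{1/4}}{C^{1/2}}\right)\\
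&\leq Q_0^4\left(XC+\frac{C^3Q_0^4}{L^4}+\frac{C^3Q_0^4}{L^3}\right)
\lesssim Q_0^4XL+Q_0^8.
\end{align*}
Since $Q_0^2=X/L^2$, this is \eqref{eq:goal}. Theorem \ref{t:moment} is proved, and with it Theorems \ref{t:main} and \ref{t:caps}.\qed

\begin{remark}\label{r:higher}
The argument of this section works with any exponent $p\geq4$ in place of $4$. Suppose that one could prove
$$
\sum_{N\sim X}\sum_{n\leq D^2}T_P(N,n;\tau)^p\lesssim XD^2P^p
$$
in the ranges that occur above. Then we would get $\sum_{N\sim X}\Delta(N)^p\lesssim XLQ_0^p$, and hence $K(N)\leq\frac43+\frac2{3p}+o(1)$ for almost all $N$. The conjectured exponent is the limit as $p\to\infty$. We have not been able to prove such a bound for any $p>4$. For $p=6$, the analogue of Lemma \ref{l:sieve} involves $Q_0^6$ frequencies and a variable of length $XL^2$. The former exceeds the latter whenever $L<X^{1/4}$, so this case already lies beyond the reach of the large sieve.
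\end{remark}

\begin{thebibliography}{99}

\bibitem{BM} T.~F. Bloom and J. Maynard, A new upper bound for sets with no square differences. \emph{Compos. Math.} \textbf{158} (2022), 1777--1798.

\bibitem{bourgain} J. Bourgain, On $\Lambda(p)$-subsets of squares. \emph{Israel J. Math.} \textbf{67} (1989), 291--311.

\bibitem{BKS} T.~D. Browning, V.~V. Kumaraswamy and R.~S. Steiner, Twisted Linnik implies optimal covering exponent for $S^3$. \emph{Int. Math. Res. Not.} (2019), 140--164.

\bibitem{BG} C. Burrin and M. Gr\"obner, Equidistribution, covering radius, and Diophantine approximation for rational points on the sphere. arXiv:2502.17678.

\bibitem{DFI} W. Duke, J.~B. Friedlander and H. Iwaniec, Bounds for automorphic $L$-functions. \emph{Invent. Math.} \textbf{112} (1993), 1--8.

\bibitem{HB} D.~R. Heath-Brown, A new form of the circle method, and its application to quadratic forms. \emph{J. reine angew. Math.} \textbf{481} (1996), 149--206.

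\bibitem{kuz} N.~V. Kuznetsov, Petersson's conjecture for cusp forms of weight zero and Linnik's conjecture. Sums of Kloosterman sums. \emph{Mat. Sb.} \textbf{111} (1980), 334--383.

\bibitem{lutsko} C. Lutsko, Average variance bounds for integer points on the sphere. arXiv:2402.12822.

\bibitem{nelson} P.~D. Nelson, Evaluating modular forms on Shimura curves. \emph{Math. Comp.} \textbf{84} (2015), 2471--2503.

\bibitem{S} N.~T. Sardari, Optimal strong approximation for quadratic forms. \emph{Duke Math. J.} \textbf{168} (2019), 1887--1927.

\bibitem{S2} N.~T. Sardari, The Siegel variance formula for quadratic forms. arXiv:1904.08041.

\bibitem{sarnak} P. Sarnak, Letter to Scott Aaronson and Andy Pollington on the Solovay--Kitaev theorem and golden gates. February 2015.

\bibitem{steiner} R.~S. Steiner, On a twisted version of Linnik and Selberg's conjecture on sums of Kloosterman sums. \emph{Mathematika} \textbf{65} (2019), 437--474.

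\end{thebibliography}

\end{document}
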